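# Linear χ-boundedness: the case of classes excluding a vertex-minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Excluding a vertex-minor bounds the chromatic number of a graph in terms of its clique number. We determine when the bound is linear, and obtain the following results. 1) The graphs with no vertex-minor $H$ are linearly χ-bounded if and only if every induced subgraph of $H$ with at least six vertices has a split. 2) In that case these graphs can be colored with a bounded number of colors, each inducing a perfect graph. 3) If $H$ is a circle graph for which the condition fails, then no bound smaller than $\omega^{\log_2(5/2)}$ holds. Our main tool is a theorem on graphs of bounded rankwidth with a set of terminals, which relates odd holes to 5-cycles rooted at the terminals.

**Keywords:** vertex-minor, rankwidth, split, χ-bounded, perfect graph, lexicographic product

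## 1. Introduction

The distance from a class of graphs to the perfect graphs can be measured in several ways. One may ask how fast the chromatic number grows with the clique number, how many perfect graphs are needed to cover the vertices, or which substructures the class avoids. For the classes defined by one excluded vertex-minor, we show that the three questions single out the same threshold.

Davies [9] proved Geelen's conjecture that the graphs with no vertex-minor $H$ are χ-bounded for every $H$. Kim, Kwon, Oum and Sivaraman [13] obtained polynomial bounds for paths and cycles, and asked whether for paths the degree can be independent of the length. Polynomial bounds for all circle graphs $H$ follow from the grid theorem for vertex-minors [12] and the theorem of Bonamy and Pilipczuk on cliquewidth [1].

Linear bounds are known in fewer cases. Classes with bounded linear rankwidth are linearly χ-bounded [18], and so are stable classes with bounded rankwidth [17]. Kwon, McCarty, Oum and Wollan [15] proved a linear bound when $H$ is a path. Recently, Choi and Oum [4] showed that excluding $H$ bounds the linear rankwidth exactly when $H$ is distance-hereditary. This gives a linear bound for all distance-hereditary $H$, and shows that linear rankwidth cannot give more. It leaves open which graphs $H$ yield a linear bound. We answer this question completely (see Sections 2 and 3 for the definitions).

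**Theorem 6.4.** *For a graph $H$, let $\mathscr C_H$ be the class of graphs with no vertex-minor isomorphic to $H$. The following are equivalent:*

1. *$\mathscr C_H$ is linearly χ-bounded;*
2. *the graphs in $\mathscr C_H$ can be vertex partitioned into a bounded number of perfect graphs;*
3. *every induced subgraph of $H$ with at least six vertices has a split;*
4. *$H$ is isomorphic to a vertex-minor of a lexicographic power of $P_4$.*

Distance-hereditary graphs are those satisfying condition 3 with "six" replaced by "five". The theorem also allows any number of 5-cycles, glued along splits in any tree-like pattern. It has the following consequence.

**Corollary 6.5.** *For a circle graph $H$, either $\chi\le c_H\,\omega$ on $\mathscr C_H$, or $\mathscr C_H$ contains graphs with arbitrarily large $\omega$ and $\chi\ge\omega^{\log_2(5/2)}$. For $H=C_n$, the first case holds if and only if $n\le5$.*

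The lower bounds are proved in Section 3. The upper bound rests on the following structural statement.

**Theorem 6.3.** *For all $k,n$ there is $c$ such that every graph of rankwidth at most $k$ can be partitioned into $c$ perfect graphs or has a pentagon tree of depth $n$ as a vertex-minor.*

Its proof has a local and a global part. Sections 4 and 5 treat a graph with terminals, each of which stands for a module that is hard to color. If no 5-cycle can be rooted at the terminals, we color the other vertices so that every color class is perfect *together with all the terminals*. Since the terminals are never divided between colors, nothing is lost when such colorings are nested. Section 6 does the nesting with Colcombet's factorization theorem, which was applied to colorings in [1, 17].

## 2. Preliminaries

### 2.1. Graphs and colorings

Graphs are finite and simple. We write $e(u,v)\in\mathbb F_2$ for the adjacency of $u$ and $v$. A vertex $z\notin\{x,y\}$ *distinguishes* $x$ and $y$ if $e(z,x)\ne e(z,y)$. A set is a *module* if no vertex outside it distinguishes two of its vertices. Disjoint sets $X,Y$ form a *pure pair* if $e$ is constant on $X\times Y$.

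The graph $G^+$ is obtained from $G$ by adding a vertex $h$ adjacent to all vertices. The lexicographic powers of $G$ are defined by $G^{\bullet0}=K_1$, with $G^{\bullet(n+1)}$ obtained by substituting $G^{\bullet n}$ for every vertex of $G$.

A hereditary class is *linearly χ-bounded* if $\chi\le c\,\omega$ on it for some constant $c$. Let $\pi(G)$ be the least number of sets inducing perfect graphs that partition $V(G)$, so that $\chi(G)\le\pi(G)\,\omega(G)$. Substitution preserves perfect graphs [16], and a graph is perfect if and only if neither it nor its complement has an odd hole [5].

The words "bounded" and "long" always refer to constants that depend only on parameters fixed earlier.

### 2.2. Vertex-minors and rankwidth

**Vertex-minors.** The *local complementation* $G*v$ complements the subgraph induced by $N(v)$. Graphs related by a sequence of local complementations are *locally equivalent*. A *vertex-minor* of $G$ is an induced subgraph of a graph locally equivalent to $G$.

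For an edge $uv$, the *pivot* is $G\wedge uv=G*u*v*u$. It adds $e(u,y)e(v,z)+e(v,y)e(u,z)$ to $e(y,z)$ for $y,z\notin\{u,v\}$, and exchanges $u$ and $v$. The three *removals* of a vertex $v$ with a neighbor $u$ are $G-v$, $G*v-v$ and $G\wedge uv-v$.

**Rankwidth.** The *cut-rank* $\rho_G(X)$ is the rank over $\mathbb F_2$ of the adjacency matrix between $X$ and $V(G)\setminus X$. It is invariant under local complementation. A *rank decomposition* is a subcubic tree with leaf set $V(G)$. Each of its edges divides $V(G)$ into two *sides*. The *rankwidth* is the least $k$ for which some rank decomposition has all sides of cut-rank at most $k$. The vertices of such a side have at most $2^k$ different neighborhoods in the other side.

Rankwidth does not increase under taking vertex-minors, and increases by at most one under complementation. For every set $T$ of at least two vertices, some edge of the decomposition has at least $|T|/3$ vertices of $T$ on each side. When needed, we root a decomposition by subdividing an edge, and write $V_x$ for the set of leaves below a node $x$. The *top* of a subtree is its highest node. If every node lies in at most $c$ members of a family of subtrees, then the family can be colored with $c$ colors so that subtrees of the same color are disjoint.

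**Lemma 2.1** ([19]). *If $G_1,G_2$ are two of the three removals of $v$ from $G$, and $X,Y\subseteq V(G)\setminus\{v\}$, then*
$$\rho_{G_1}(X)+\rho_{G_2}(Y)\ \ge\ \rho_G(X\cap Y)+\rho_G(X\cup Y\cup\{v\})-1 .$$

We also use the following published results.

* **(A)** A graph has rankwidth at most $1$ if and only if it has no vertex-minor $C_5$ [2, 19].
* **(B)** Circle graphs are closed under vertex-minors, and $C_5^+$ is not a circle graph [3]. Circle graphs are not linearly χ-bounded [14].
* **(C)** If $H$ is a circle graph, then $\mathscr C_H$ has bounded rankwidth [12].
* **(D)** Classes with bounded rankwidth are χ-bounded [11], and their first-order transductions have bounded rankwidth [7, 20].
* **(E)** For every $n$, a $0$-$1$ matrix with sufficiently many distinct rows has, up to permuting rows and columns, an $n\times n$ submatrix whose entry $(i,j)$ is $[i=j]$, $[i\neq j]$ or $[i\le j]$ [10].

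## 3. Splits and pentagon trees

### 3.1. Definitions

A *split* of $G$ is a set $X$ with $\rho_G(X)\le1$ such that $X$ and its complement have at least two vertices each. Every graph on four vertices has a split. The graphs on five vertices without a split are $C_5$, the *gem* $P_4^+$, and the *house*, which is a 4-cycle plus a *roof* adjacent to two consecutive vertices. We call these three graphs *pentagons*. They are exactly the graphs obtained from $P_4$ by adding a vertex adjacent at least to both ends.

Let $G_1,G_2$ be connected graphs with at least two vertices, and let $r$ be a root of $G_2$. To *attach* $G_2$ at $v\in V(G_1)$, delete $v$ and $r$ and join $N(v)$ to $N(r)$. This is the usual 1-join. Every connected graph with at least three vertices is built by attachments from *pieces* that have at least three vertices, have no split, and are isomorphic to induced subgraphs of it [8].

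The following rule is immediate from the definitions, and it is symmetric in $(G_1,v)$ and $(G_2,r)$.

> **(J)** Complementing at $u\in V(G_2)\setminus\{r\}$ in the joined graph replaces $G_2$ by $G_2*u$. It replaces $G_1$ by $G_1*v$ if $u$ is adjacent to $r$, and leaves $G_1$ unchanged otherwise.

In particular, every local complementation of $G_1$, including the one at $v$, can be carried out in the joined graph. The price is that $G_2$ is replaced by a locally equivalent graph.

**Definition.** A *pentagon tree* of depth $0$ is a rooted $K_2$. A pentagon tree of depth $n+1$ is obtained from a rooted pentagon by attaching pentagon trees of depth $n$ at its four non-root vertices.

By (J), the pentagon trees of a given depth are closed under local complementation. The graph $(P_4^{\bullet n})^+$, rooted at $h$, is a pentagon tree of depth $n$.

**Lemma 3.1.** *Let $G$ be built by attachments from graphs $L_1,\dots,L_m$. A vertex-minor of $G$ with at least four vertices and no split is isomorphic to a vertex-minor of some $L_i$.*

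*Proof.* By (J) it suffices to consider an induced subgraph $H$ of the result of one attachment. The graph $H$ is connected and has at most one vertex in one of the two parts. If there is such a vertex, its neighbors in $H$ are those of the deleted vertex of the other part. So $H$ is isomorphic to an induced subgraph of $G_1$ or of $G_2$. ∎

### 3.2. Lower bounds

Lexicographic powers are used for lower bounds on χ-boundedness in [1, 18], and we use them in the same way.

**Proposition 3.2.** *If $H$ has an induced subgraph $H'$ with at least six vertices and no split, then $\mathscr C_H$ is not linearly χ-bounded. If moreover $H$ is a circle graph, then $\mathscr C_H$ contains every $C_5^{\bullet n}$.*

*Proof.* If $H$ is not a circle graph, then $\mathscr C_H$ contains all circle graphs, and we apply (B). Suppose that $H$ is a circle graph and a vertex-minor of $C_5^{\bullet n}$. This graph is built by attachments from $C_5$ and copies of $C_5^+$. By Lemma 3.1, $H'$ is then locally equivalent to a copy of $C_5^+$, which contradicts (B). Hence $C_5^{\bullet n}\in\mathscr C_H$. This graph has $5^n$ vertices and $\alpha=\omega=2^n$, so $\chi\ge(5/2)^n$. ∎

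### 3.3. Universality of pentagon trees

**Lemma 3.3.** *Every rooted pentagon can be turned into a copy of any other by local complementations at non-root vertices, an even number of which are performed at neighbors of the root.*

*Proof.* We first reach $C_5$ without complementing at the root. Complementing at the roof turns a house into $C_5$, and complementing at both ends of the $P_4$ turns a gem into $C_5$. If the root is an end of the $P_4$ of a gem, complementing at the universal vertex moves it to the middle of the $P_4$. If the root is the roof of a house, complementing at a non-neighbor of the root gives a gem.

These steps are reversible, so it remains to adjust the parity. Consider the cycle $r\,1\,2\,3\,4$. Complementing at $1$ and then $4$ uses two neighbors of $r$. Complementing at $2$ and then $1$ uses only one. Both sequences give a gem in which $r$ is universal. ∎

**Lemma 3.4.** *If every induced subgraph of $H$ with at least six vertices has a split, then there is $n$ such that every pentagon tree of depth $n$ has a vertex-minor isomorphic to $H$.*

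*Proof.* We may assume that $H$ is connected and has at least three vertices. Indeed, adding a vertex with one neighbor in each component preserves the hypothesis. Then $H$ is built from a rooted $K_2$ by attaching, say, $n$ pieces at non-root vertices. Each piece is a pentagon or a connected graph on three vertices. With any choice of root, it is an induced subgraph of a rooted pentagon.

Let $H_i$ be the graph after $i$ attachments. We show by induction that every pentagon tree of depth $n$ has a vertex-minor consisting of $H_i$ with a pentagon tree of depth at least $n-i$ attached at each non-root vertex. This is trivial for $i=0$.

Suppose the next piece $L$ is to be attached at $v$. Use Lemma 3.3 and (J) to turn the first pentagon of the tree at $v$ into one containing $L$. The four subtrees remain pentagon trees. The rest of the graph is complemented at $v$ an even number of times, so it is unchanged. Now delete the vertices of the pentagon outside $L$ together with their subtrees.

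At the end, keep one neighbor of the root from each attached tree. ∎

## 4. Graphs with terminals

In this section and the next, $Q$ is a graph with a set $U\subseteq V(Q)$ of *terminals*. The *trace* of a non-terminal $w$ is $N(w)\cap U$.

**Definition.** The graph $Q$ is *rich* if $Q^+$ has a vertex-minor that is a pentagon on $h$ and four terminals. Otherwise it is *poor*.

If four terminals induce a $P_4$, then $Q$ is rich. Induced subgraphs of poor graphs are poor. Complements of poor graphs are poor as well, since $\overline Q{}^+=Q^+*h$.

### 4.1. Finding a rooted pentagon

Call a graph *$(r,g)$-tight* for a set $T$ if every set of cut-rank at most $r$ contains at most $g$ or misses at most $g$ vertices of $T$. The next lemma is a standard use of Lemma 2.1, in the manner of Bixby's lemma for matroids.

**Lemma 4.1.** *If $G$ is $(r,g)$-tight for $T$ and $v\notin T$, then at least two removals of $v$ are $(r,2g)$-tight for $T$. In particular, at least two removals of a vertex from a connected graph are connected.*

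*Proof.* Suppose that two removals fail, as witnessed by $X$ and $Y$. Each of these sets contains and misses more than $2g$ vertices of $T$. After replacing $Y$ by its complement if necessary, $X\cap Y$ contains more than $g$ vertices of $T$ and $X\cup Y$ misses more than $g$. Lemma 2.1 then gives $2r\ge2(r+1)-1$, a contradiction. For the last statement take $r=g=0$ and $T=V(G)\setminus\{v\}$. ∎

**Lemma 4.2.** *Let $G$ be a connected graph whose vertex set is partitioned into $T$, $\{h\}$ and $J$. If $G$ is $(1,g)$-tight for $T$, where $g\ge1$ and $|T|>3\cdot2^{|J|}g$, then $G$ has a vertex-minor that is a pentagon on $h$ and four vertices of $T$.*

*Proof.* Remove the vertices of $J$ one at a time. By Lemma 4.1, some removal preserves connectivity and also preserves tightness with $g$ doubled. The final graph is connected and $(1,2^{|J|}g)$-tight, so it has rankwidth at least $2$. By (A) we may assume that it contains an induced 5-cycle $C$. If $h\in V(C)$, we are done.

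Otherwise keep only $C$ and a shortest path from $h$ to $C$. As long as $h$ has only one neighbor $u$, pivot on $hu$ and delete $u$, which puts $h$ in the place of $u$. Either $h$ ends up on $C$, or it has at least two neighbors on $C$.

If two of these neighbors are non-adjacent, they are the ends of an induced $P_4$ of $C$, and we have a pentagon. Otherwise $h$ has exactly two consecutive neighbors. Complementing at the opposite vertex of $C$ and deleting it gives a house. ∎

### 4.2. Turning vertices into terminals

Using a spare vertex to cancel the unwanted effects of a local complementation is a common device, see for instance [15]. We need it in the following form.

**Lemma 4.3.** *Let $p,q$ be distinct vertices of $G$ and let $\varepsilon=e(p,q)$. For $y\ne p,q$, let $\nu(y)=e(q,y)$ and $\delta(y)=e(p,y)+e(q,y)$. Then $G$ has a vertex-minor on $V(G)\setminus\{q\}$ with adjacency*
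$$e'(y,z)=e(y,z)+\delta(y)\nu(z)+\nu(y)\delta(z)+(1+\varepsilon)\delta(y)\delta(z),\qquad e'(p,y)=e(p,y)+\varepsilon\,\delta(y).$$

*Proof.* Take $G*p*q-q$ if $\varepsilon=0$, and $G\wedge pq-q$ if $\varepsilon=1$. ∎

If $z$ is the only vertex distinguishing $p$ and $q$, the operation adds $N(q)$ to $N(z)$ modulo $2$, deletes $q$, and changes nothing else. We then say that we *add $q$ to $z$*.

A subset of $V(Q)$ is *varied* if it contains a terminal or its vertices have pairwise distinct traces.

**Lemma 4.4.** *For all $n,b$ there is $N$ with the following property. Let $Z\subseteq V(Q^+)$ have size at most $n$. Let $X_1,\dots,X_b$ be varied sets of size at least $N$, each forming a pure pair with every other $X_j$ and with every vertex of $Z$. Let $x_i\in X_i$. Then $Q^+$ has a vertex-minor obtained from $Q^+[Z\cup\{x_1,\dots,x_b\}]$ by renaming each $x_i$ as a terminal.*

*Proof.* If some $X_i$ contains a terminal, put that terminal in $Z$ and discard $X_i$. So assume that none does.

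Let $b=1$. The traces of the vertices of $X_1$ are distinct on $U\setminus Z$. By (E) and Ramsey's theorem we find $x,x'\in X_1$ and terminals $p,q,p',q'\notin Z$ with the following properties (use rows $2$ and $4$ of a $4\times4$ submatrix):

* the four terminals form a clique or an independent set, and have the same neighbors in $Z$;
* $x$ distinguishes $p,q$ but not $p',q'$, and $x'$ distinguishes $p',q'$ but not $p,q$.

Exactly one of $p,q$ distinguishes $x,x'$, say $p$. Delete all vertices other than these six and $Z$. Add $q$ to $x$, add $q'$ to $x'$, and delete $p'$. Both $x$ and $x'$ now have neighborhood $N(x_1)+N(p)$ in $Z$, and $p$ is the only vertex distinguishing them. Add $x'$ to $p$ and delete $x$. The terminal $p$ now has the neighbors of $x_1$ in $Z$, and the graph on $Z$ is unchanged. This argument did not use $h$, so it applies in any graph.

Let $b>1$. Choose a subset of $X_b$ that is large enough for the case $b=1$ with $n+b$ in place of $n$. Let $D$ consist of this subset and a terminal distinguishing each two of its vertices. By the pigeonhole principle, shrink $X_1,\dots,X_{b-1}$ so that they form pure pairs with every vertex of $D$. Apply induction to these sets and $Z\cup D$. Then apply the case $b=1$ in the resulting graph, using the vertices of $D$. ∎

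### 4.3. Homogeneous sequences

Let $B$ be a set of *coordinates*, and let $B_1,\dots,B_m$ be disjoint vertex sets, called *blocks*, with $B_i=\{y_i : y\in B\}$. The sequence is *homogeneous over* a set $Z$ disjoint from the blocks if:

* $e(y_i,z_j)$ depends only on $y$, $z$ and the sign of $j-i$;
* the neighbors of $y_i$ in $Z$, and whether $y_i$ is a terminal, depend only on $y$.

Put $\beta(y,z)=e(y_i,z_j)$ for $i<j$. The sequence is *symmetric* if $\beta$ is. Distinct coordinates $y,z$ are *tied* if $\beta(y,z)$, $\beta(z,y)$ and $e(y_1,z_1)$ are not all equal. This defines the *tie graph* on $B$.

**Lemma 4.5.** *Let $Q$ be poor. Consider a sufficiently long homogeneous sequence over $\{z,z'\}$ with two coordinates $x,y$, such that $\beta(x,y)\ne\beta(y,x)$ and the sets $\{x_i\}_i$ and $\{y_i\}_i$ are varied.*

* *(a) After possibly exchanging $x,y$ and reversing the sequence, each $x_j$ is adjacent to all vertices of earlier blocks, and each $y_j$ to none.*
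* *(b) If $z$ distinguishes $x_1,y_1$ and $z'$ does not, then $e(z',z)=e(z',x_1)$.*

*Proof.* Cut the sequence into intervals and apply Lemma 4.4 with $Z=\{h,z,z'\}$. We get terminals $v_1,\dots,v_{13}$ that behave alternately like $x$ and like $y$. We call this their *type*.

If $\beta(x,x)=\beta(y,y)$, then four consecutive terminals, starting with the appropriate type, induce a $P_4$. So $\beta(x,x)\ne\beta(y,y)$, and (a) follows. We use the order given by (a).

By Lemma 4.2, some set $M$ of cut-rank at most $1$ contains at least two and misses at least two of the $v_i$. We may assume $h\notin M$, and then $M$ is a module.

Let $v_i$ and $v_j$ be the first and last of these terminals in $M$. Suppose $v_l\notin M$ for some $l<j$, and take the largest such $l$. If $l>i$, then $v_l$ distinguishes $v_i$ and $v_{l+1}$. If $l<i$, then it distinguishes $v_i$ and $v_{i+1}$. Both are impossible, so $M$ meets the sequence in an initial segment.

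Hence $M$ contains both types and misses both types. As $z$ distinguishes the types, $z\in M$. A missed terminal of type $x$ is adjacent to all of $M$, and one of type $y$ to none of $M$. As $z'$ does not distinguish the types, $z'\notin M$. This proves (b). ∎

**Lemma 4.6.** *Let $Q$ be poor and of rankwidth at most $k$. Consider a symmetric homogeneous sequence over $Z\subseteq V(Q)$ with a connected tie graph, sufficiently long in terms of $k$, $|B|$ and $|Z|$. Let $T\subseteq B$ be the set of terminal coordinates.*

* *(a) The vertices of $B_1$ have at most $4^k$ different neighborhoods in $Z$.*
* *(b) There is a set $Y$ with $T\subseteq Y\subseteq B$, empty if $T$ is empty, whose copy $Y_1$ in $B_1$ is a module of $Q[Z\cup B_1]$.*

*Proof.* A set of cut-rank at most $r$ divides at most $(r+1)|B|^2$ blocks. Otherwise the same tied pair is separated in the same way in $r+2$ blocks. This gives an identity matrix of order $r+2$ or its complement, and both have rank greater than $r$.

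(a) It follows that some edge of a rank decomposition has a whole block on each side. On each side, the block there has at most $2^k$ neighborhoods in the part of $Z$ on the other side.

(b) Assume $T\neq\emptyset$, and move $h$ and the last block into $Z$. Let $A$ be the graph on $B\cup Z$ consisting of the tie graph and the edges $yz$ with $z\in Z$ adjacent to $y_1$.

Suppose that $\rho_A(Y)\le1$ for some $Y$ with $T\subseteq Y\subseteq B$. All of $B$ is adjacent to $h$, so $Y$ is a module of $A$. As $Z$ contains a block, $\beta(y,\cdot)$ is the same for all $y\in Y$. Hence $Y$ is as required. So assume that

$$A[B]\text{ is connected, and }\rho_A(Y)\ge2\text{ whenever }T\subseteq Y\subseteq B.\tag{1}$$

We show that $Q$ is rich. Let $v\in B\setminus T$, and consider the three removals of $v$ from $A$, pivoting with a neighbor in $B$. At least two preserve the first condition of (1), by Lemma 4.1. At least two preserve the second, by Lemma 2.1. So one preserves both, and by repetition we reach $B=T$. Edges inside $Z$ play no role here.

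These operations can be carried out on the sequence. To complement at $p\in B$, pair up the blocks. For each pair $B_i,B_j$, delete $B_j\setminus\{p_j\}$ and apply Lemma 4.3 to $p_i,p_j$. Here $\delta$ is the indicator of the coordinates tied with $p$, taken in $B_i$. We obtain a symmetric homogeneous sequence of half the length, with
$$\beta'(y,z)=\beta(y,z)+\delta(y)\beta(p,z)+\beta(y,p)\delta(z)+\delta(y)\delta(z)\beta(p,p),\qquad\text{where }\delta(p)=0.$$
The tie between $y$ and $z$ changes by $\delta(y)\delta(z)$. The neighborhood of $y$ in $Z$ changes by $\delta(y)$ times that of $p$. The graph on $Z$ is unchanged. This is exactly the effect of $*p$ on $A$.

So $Q^+$ has a vertex-minor $G$ consisting of $Z$ and a long symmetric sequence of blocks of terminals, whose tie graph is connected and whose neighborhoods in $Z$ have rank at least $2$.

We claim that $G$ is $(1,2|B|^3)$-tight for the union of the blocks. Otherwise some set $X$ of cut-rank at most $1$ contains a whole block and misses a whole block. Write its cut matrix as $fg^{\mathsf T}$. Let $f_B$ and $g_B$ be the restrictions of $f$ and $g$ to these two blocks. The neighborhood in $B$ of each vertex of $Z$ is a multiple of $f_B$ or of $g_B$. Moreover $\beta=f_Bg_B^{\mathsf T}$ is symmetric, so $f_B=g_B$ unless one of them is zero. The neighborhoods thus have rank at most $1$, a contradiction.

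The component of $h$ in $G$ contains $Z$ and all copies of some coordinate. Lemma 4.2 applies to this component and shows that $Q$ is rich. ∎

## 5. Odd holes in poor graphs

In Sections 5.1–5.3, $Q$ is poor, has rankwidth at most $k$, and its non-terminals have pairwise distinct traces. Every subset of $V(Q)$ is then varied. Every odd hole contains one of $C_5,C_7,C_9,C_{11},P_{12}$ as an induced subgraph. Let $F$ be one of these five graphs. Its only modules are the empty set, the singletons and $V(F)$.

### 5.1. Models

An *$N$-model* of $F$ assigns disjoint sets $R(y)\subseteq V(Q)$ to the vertices $y$ of $F$. Each vertex of $F$ is of one of three kinds.

* It is *single*, and $R(y)$ consists of one non-terminal.
* It is *free*, and $R(y)$ consists of one terminal or of $N$ vertices.
* It belongs to exactly one *pair* $\{s,t\}$. Then $R(s)=\{s_1,\dots,s_N\}$ and $R(t)=\{t_1,\dots,t_N\}$ are each a clique or an independent set, one of them consists of terminals, and $e(s_i,t_j)=e_F(s,t)+[i\ne j]$.

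Whenever $\{y,z\}$ is not a pair, $e$ takes the constant value $e_F(y,z)$ on $R(y)\times R(z)$.

An induced copy of $F$ is an $N$-model for every $N$. To *shrink* a model is to delete vertices from its sets of size $N$, using the same indices in both sets of a pair.

**Lemma 5.1.** *There is $N_0\ge2$ such that, for $N\ge N_0$, every $N$-model with at most one single is a model of $C_5$ with exactly one single and no free vertex.*

*Proof.* Suppose not. For each pair, with $R(t)\subseteq U$, set aside $t_1,t_2,s_2,s_3$. Apply Lemma 4.4 to the sets $\{s_4,\dots,s_N\}$ and to the sets of size $N$ of the free vertices, keeping $h$, the one-element sets and the vertices set aside. Then, for each pair, add $s_3$ to $t_2$ and delete $s_2$. Rename $t_1$ as $t$ and $t_2$ as $d$.

We obtain a vertex-minor of $Q^+$ on $V(F)$, the vertex $h$, and one vertex $d$ for each pair, with these properties:

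* all its vertices except $h$ and the single are terminals;
* $h$ is adjacent to all of $V(F)$;
* $V(F)$ induces the graph $F'$ obtained from $F$ by reversing the adjacency within each pair;
* the vertex $d$ of the pair $\{s,t\}$ satisfies $e(d,y)=e(s,y)+e(t,y)$ for all $y\ne s,t,d$. In particular $d$ is not adjacent to $h$.

We find a pentagon on $h$ and four terminals. Note that $F'$ has no induced $P_4$ on terminals.

*Case 1: $F$ has consecutive vertices $v_1,\dots,v_6$, none of which is single* (with $v_6=v_1$ if $F=C_5$). As $v_2,\dots,v_5$ induce a $P_4$ in $F$, two of them form a pair $\{s,t\}$.

Among the $v_i$ there are $b$ adjacent to $s$ but not $t$, and $b'$ adjacent to $t$ but not $s$. If $d$ is not adjacent to $s$, then $\{h,s,b,b',d\}$ induces a house or a gem. So $d$ is adjacent to $s$, and by symmetry to $t$.

* Suppose $s,t$ are adjacent in $F$. Choose the names so that $t,s,b,c$ are consecutive among the $v_i$. If $\{b,c\}$ is not a pair, then $\{h,s,b,c,d\}$ induces a gem with universal vertex $b$. If it is a pair, with associated vertex $d'$, then $\{h,s,t,d,d'\}$ induces a house with roof $d'$.
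* Suppose $s,t$ have a common neighbor $c$ in $F$. Let $b$ and $b'$ be their other neighbors. By symmetry we may assume that $\{b,c\}$ is not a pair. Then $\{h,s,b,c,d\}$ induces a gem with universal vertex $s$.
* Otherwise $\{s,t\}=\{v_2,v_5\}$ and $F\ne C_5$. Some $b'\in\{v_4,v_6\}$ is not paired with $v_1$, and $v_1v_2v_5b'$ is an induced path of $F'$.

*Case 2: otherwise.* Then $F=C_5$, with exactly one single $u$ and some free vertex. The other four vertices induce a $P_4$ in $F$, so there is exactly one pair $\{s,t\}$. Passing to the complement of $Q$ if necessary, assume that $s,t$ are adjacent in $F$.

If $F$ is the cycle $t\,s\,b\,u\,b'$, then complementing at $u$ produces the induced cycle $h\,s\,b\,b'\,t$. Otherwise we may write $F$ as $t\,s\,b\,c\,u$. If $d$ is adjacent to $s$, then $\{h,s,b,c,d\}$ induces a gem. If not, the same set induces a gem after complementing at $u$. ∎

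**Lemma 5.2.** *Let $N\ge2$, and let $Y$ meet the vertex set of a $4N$-model in a module of the graph induced by the model. The model can be shrunk to an $N$-model in which every $R(y)$ is contained in $Y$ or disjoint from it. The set $F_Y=\{y : R(y)\subseteq Y\}$ is then empty, a single unpaired vertex, or $V(F)$.*

*Proof.* In a pair, $s_i\in Y$ and $t_i\notin Y$ holds for at most one $i$, since $t_i$ distinguishes $s_i$ from $s_j$. The same holds with $s$ and $t$ exchanged. So we can shrink by majority, keeping both members of each pair on the same side. Taking one vertex from each set, with equal indices in pairs, gives an induced copy of $F$. Hence $F_Y$ is a module of $F$. ∎

### 5.2. Eliminating a single

An *extended model* is a model together with, for each two of its non-terminals, a terminal distinguishing them.

**Lemma 5.3.** *For every $N\ge N_0$ there are $N'\ge N$ and $D$ with the following property. Let $K_1,\dots,K_D$ be extended $N'$-models of $F$, all images of one extended model under isomorphisms that preserve terminals and non-terminals. Suppose that:*

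* *a single $w$ has $D$ distinct images;*
* *every other single has the same image in all $K_i$;*
* *for some $y_0\in V(F)$, each vertex of $R(y_0)$ has the same image in all $K_i$.*

*Then there is an $N$-model of $F$ in which $w$ is not single, $R(w)$ consists of images of $w$, and the remaining singles and their images are unchanged.*

*Proof.* Regard each $K_i$ as a tuple. By Ramsey's theorem, pass to a long subsequence in which some coordinates are constant and the others form a homogeneous sequence over the constant ones. Let $P$ be the component of $w$ in the tie graph.

*Case 1: there are $x,y\in P$ with $\beta(x,y)\ne\beta(y,x)$.* Name them and orient the sequence as in Lemma 4.5(a). Divide the sequence into a long early part, a middle part of $N+2$ blocks, and a long late part. Let $J$ consist of the constant vertices and the middle blocks.

Let $I^-$ be the set of vertices of $J$ that distinguish $x_i,y_i$ for early $i$. Define $I^+$ in the same way for late $i$. By Lemma 4.5(b), both are modules of $Q[J]$. Moreover, a vertex of $J\setminus I^-$ is adjacent to the vertices of $I^-$ exactly when it is adjacent to the early $x_i$. A constant vertex lies in both sets or in neither.

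We claim that all middle copies of coordinates in $P$ lie in $I^+\setminus I^-$. Membership depends only on the coordinate, and the claim holds for $x$. Suppose it holds for $z'$, and let $z$ be tied with $z'$. Then $z_j$ distinguishes two of $z'_{j-1},z'_j,z'_{j+1}$, so $z_j\in I^+$. If $z_j$ were in $I^-$, each of these three vertices would be adjacent to it exactly as to the early $x_i$. This is impossible, as $z$ and $z'$ are tied.

Take a model from the middle part, and shrink it by Lemma 5.2 for both $I^+$ and $I^-$. We have $w\in F_{I^+}$. If $F_{I^+}=\{w\}$, replace $R(w)$ by $N$ middle copies of $w$, which makes $w$ free.

Otherwise $F_{I^+}=V(F)$. Then $F_{I^-}$ contains $y_0$ and all singles other than $w$, but not $w$. Hence $F_{I^-}=\{y_0\}$ and $y_0$ is unpaired. Replace $R(y_0)$ by $N$ early vertices $x_i$. The new model has exactly one single and has a free vertex, contrary to Lemma 5.1.

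*Case 2: $\beta$ is symmetric on $P$.* Let $P_i$ be the copy of $P$ in $K_i$, and let $Z=V(K_1)\setminus P_1$. The sequence $(P_i)$ is homogeneous over $Z$. Let $Y$ be given by Lemma 4.6(b).

The vertices of the model in $P_1\setminus Y_1$ are non-terminals. Any two of them are distinguished by a terminal in $Y_1$ or in $Z$. By Lemma 4.6(a), there are at most $2\cdot4^k$ of them. Shrink the first model so as to discard all of them except possibly $w_1$, and then apply Lemma 5.2 to $Y_1$. Now $y_0\notin F_{Y_1}$, and $R(y)\subseteq Z$ for every $y\notin F_{Y_1}\cup\{w\}$.

If $F_{Y_1}\subseteq\{w\}$, put $R(w)=\{w_1,\dots,w_N\}$, which makes $w$ free.

Otherwise $F_{Y_1}=\{y\}$ for a free vertex $y$. As $Y$ is non-empty, it contains a terminal coordinate $a$. As $Y_1$ is a module, we may replace $R(y)$ by $\{a_1\}$. Put $R(w)=\{w_1,\dots,w_N\}$. If $a$ and $w$ are not tied, this makes $w$ free. If they are tied, put also $R(y)=\{a_1,\dots,a_N\}$, which makes $\{w,y\}$ a pair. ∎

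### 5.3. Activity subtrees

The families needed in Lemma 5.3 are supplied by a tree version of the activity intervals of [18].

Fix a rooted rank decomposition of $Q$ of width at most $k$, and integers $n,D$. Let $S$ be a side of an edge. Two vertices $w,w'\in S$ are *equivalent in $S$* if the following holds, and also holds with $w$ and $w'$ exchanged. For every $K\subseteq S$ with $w\in K$ and $|K|\le n$, there is an injection $K\to S$ that maps $w$ to $w'$ and preserves edges, non-edges, terminals, non-terminals and neighborhoods outside $S$. The number of equivalence classes is at most some $c=c(k,n)$.

A vertex $w$ is *active* at an edge if its class in the side containing it has fewer than $D$ elements. The *activity subtree* $A(w)$ is the maximal subtree that contains the leaf $w$ and uses only edges at which $w$ is active. At most $2cD$ vertices are active at each edge. Hence each node lies in at most $6cD+1$ activity subtrees.

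**Lemma 5.4.** *The non-terminals of $Q$ can be colored with a number of colors depending only on $k$, so that no color class contains, together with $U$, an odd hole.*

*Proof.* Starting from $N_0$, let $N_{j+1}$ be the value $N'$ given by Lemma 5.3 for $N_j$. Let $n$ bound the size of an extended $N_{12}$-model, and let $D$ be large enough for these twelve applications of the lemma. Color the non-terminals so that vertices of the same color have disjoint activity subtrees.

Suppose that a color class together with $U$ contains an induced copy of $F$. This is a model with at least two singles, by Lemma 5.1. We eliminate the singles one at a time, keeping an $N_j$-model when $j$ of them remain.

Suppose $j\ge2$. Choose the single $w$ for which the top $x$ of $A(w)$ is deepest. Since the activity subtrees are disjoint, $x$ is not the root and $V_x$ contains no other single. By maximality, $w$ is not active at the edge above $x$. Extend the model, and replace its part in $V_x$ using $D$ vertices equivalent to $w$. We get $D$ extended models that agree outside $V_x$. Lemma 5.3 applies, with another single as $y_0$, and eliminates $w$. Note that now $R(w)\subseteq V_x$.

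Suppose that one single $w'$ remains, and let $w$ and $x$ be as in the preceding step. Consider the first edge outside $A(w')$ on the path from $w'$ to $x$. The vertex $w'$ is not active at this edge, and the side containing $w'$ is disjoint from $V_x$. So Lemma 5.3 applies to $w'$, with $y_0=w$.

We end with an $N_0$-model without singles, contrary to Lemma 5.1. ∎

### 5.4. Coloring the non-terminals

We now drop the assumption that traces are distinct.

**Theorem 5.5.** *For every $k$ there is $c(k)$ with the following property. If $Q$ is poor, has rankwidth at most $k$, and $Q-U$ is perfect, then $V(Q)\setminus U$ can be partitioned into at most $c(k)$ sets $W_i$ such that every $Q[U\cup W_i]$ is perfect.*

*Proof.* Fix a rooted rank decomposition of width at most $k$, and group the non-terminals by their traces. If a group meets both sides of an edge, then its trace on each side is one of at most $2^k$ sets. So at most $4^k$ groups meet both sides. We can therefore color the groups with boundedly many colors so that groups of the same color span disjoint subtrees.

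Let $x$ be the top of the subtree of a group. Divide the group into at most $2^k$ *cells* according to the neighborhoods outside $V_x$, and refine the coloring by the index of the cell. We treat each color separately. Its cells have distinct traces.

Let $\Gamma$ be the graph on these cells in which two cells are adjacent if they do not form a pure pair. It is a first-order transduction of $Q$, so it has bounded rankwidth by (D). We show that it has bounded clique number.

If the tops of two cells are incomparable, then the cells form a pure pair. So a clique $X_1,\dots,X_m$ has tops $x_1,\dots,x_m$ on a path to the root, say in ascending order. For $i<j$, the cell $X_j$ is disjoint from $V_{x_i}$, because the subtrees are disjoint. Hence all vertices of $X_i$ have the same neighborhood $N_{ij}$ in $X_j$, and $\emptyset\ne N_{ij}\ne X_j$. For fixed $j$ there are at most $2^k$ such sets, as $X_1,\dots,X_{j-1}\subseteq V_{x_{j-1}}$.

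If $m$ is large, Ramsey's theorem for triples lets us assume that $N_{ij}$ does not depend on $i$. For $j\ge2$ choose $p_j\in N_{1j}$ and $q_j\in X_j\setminus N_{1j}$. Then $p_j$ is adjacent to all earlier $p_i,q_i$, and $q_j$ to none.

Let $a$ be a terminal distinguishing $p_2$ and $p_3$. Pass to a long subsequence of the pairs $(p_j,q_j)$ with $j>3$ that is homogeneous over $\{a,p_2,p_3\}$. Both $p_2$ and $p_3$ distinguish $p_j,q_j$, whereas $a$ does not. Lemma 4.5(b) gives $e(a,p_2)=e(a,p_j)=e(a,p_3)$, a contradiction.

By (D), $\Gamma$ has bounded chromatic number. After one more refinement, the cells of each color are modules in the graph induced by that color and $U$. Each cell induces a perfect graph, so by the substitution theorem we may keep just one vertex of each cell. The traces are now distinct. Apply Lemma 5.4 to this graph and to its complement, and take the common refinement of the two colorings. Each class, together with $U$, has no odd hole and no odd antihole. ∎

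## 6. Partition into perfect graphs

### 6.1. Colcombet's theorem

Consider a rooted tree whose edges are labeled by elements of a finite semigroup $S$. For a proper ancestor $x$ of $y$, let $\lambda_{xy}$ be the product of the labels on the path from $x$ down to $y$. We use the following special case of Colcombet's theorem.

**Theorem 6.1** ([6]). *There is a map $s$ from the nodes to $\{1,\dots,|S|\}$ with the following property. Suppose that distinct nodes $x,y,z$ occur in this order on a downward path, that $s(x)=s(y)=s(z)$, and that no node between $x$ and $z$ has a larger value. Then $\lambda_{xz}=\lambda_{xy}$.*

### 6.2. Application to classes with bounded rankwidth

A graph is *$c$-rich* if it has an induced subgraph obtained from a rich graph by substituting, for every terminal, a graph with $\pi>c$.

**Lemma 6.2.** *For all $k,c\ge1$, the graphs of rankwidth at most $k$ that are not $c$-rich have bounded $\pi$.*

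*Proof.* Let $G$ be such a graph, with a rooted rank decomposition of width at most $k$. We write $\pi(X)$ for $\pi(G[X])$. For each node $x$, give the vertices of $V_x$ labels $\ell_x(v)\in[2^k]$ according to their neighborhoods outside $V_x$. The label at a node determines the label at its parent. Each edge thus carries a map $[2^k]\to[2^k]$, and $\ell_x(v)=\lambda_{xy}(\ell_y(v))$ for $v\in V_y$. Let $s$ be given by Theorem 6.1.

We prove the following statement by induction on $t$. Its last instance is the lemma.

> There is $f(t)$ such that $\pi(X)\le f(t)$ whenever $X\subseteq V_x$ and $|X\cap V_y|\le1$ for every proper descendant $y$ of $x$ with $s(y)>t$.

For $t=0$ we have $|X|\le2$. Let $t\ge1$. The *skeleton* is the tree formed by $x$ and its proper descendants $y$ with $s(y)=t$ and $|X\cap V_y|\ge2$. From now on, the words node, parent, child and depth refer to the skeleton, and $x$ has depth $0$. Put $\Lambda=2^kf(t-1)$. We first note:

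$$\text{if }X'\subseteq X\cap V_y\text{ and }\pi(X'\cap V_{y'})\le p\text{ for all children }y'\text{ of }y,\text{ then }\pi(X')\le\Lambda p.\tag{2}$$

Indeed, color each $X'\cap V_{y'}$ by a partition into $p\ge1$ perfect graphs and by $\ell_{y'}$. Give the remaining vertices of $X'$ the first color. Each color meets each $V_{y'}$ in a module inducing a perfect graph. Keep one vertex of each such module and apply the induction hypothesis at $y$.

Next, divide $X$ into $2^k$ parts according to the label of each vertex at the lowest node containing it. It suffices to treat one part, which we again call $X$. Write $X_y=X\cap V_y$. Then:

$$\text{if }p\text{ is the parent of }y,\text{ then no vertex of }X\setminus X_p\text{ distinguishes two vertices of }X_y.\tag{3}$$

This is vacuous for $p=x$. Otherwise let $\kappa$ be the common label. If $z$ is the lowest node containing $v\in X_y$, then Theorem 6.1 gives $\ell_p(v)=\lambda_{pz}(\kappa)=\lambda_{py}(\kappa)$, which does not depend on $v$.

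Call a node $y$ *big* if $\pi(X_y)>c$. We may assume that $x$ is big. The *meet* of a subset of $X$ is the lowest big node containing it. The *owner* of a vertex $v$ is the meet of $\{v\}$. By (2), the vertices with a given owner form a set with $\pi\le\Lambda c$.

*The coloring.* First color the vertices by the depth of their owners modulo $6$. We treat each residue separately. Let $m\ge0$ have this residue, and let $x_0$ be a big node of depth $\max(m-3,0)$. Let $W$ be the set of vertices of $X_{x_0}$ whose owners have depth $m$. By (2), $\pi(W)\le\Lambda^4c$.

For each node $y$ of depth $m+5$ below $x_0$ that has a big child, choose one such child $z$ and a vertex $u_y\in X_z$. Let $U$ be the set of these vertices. By (3), the chosen sets $X_z$ form pure pairs with each other and with every vertex of $W$. As $G$ is not $c$-rich, $G[U\cup W]$ is poor with terminal set $U$.

Partition $W$ into perfect graphs and apply Theorem 5.5 to each part. This colors $W$ with at most $\Lambda^4c\cdot c(k)$ colors, each inducing a perfect graph together with $U$. Use the same set of colors for all $m$ and $x_0$. It remains to show that there is no monochromatic odd hole or antihole.

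*Induced paths.* Consider an induced $P_4$ in $X$ whose meet has depth $d$. Let $y$ be the meet of two of its vertices. As $P_4$ has no non-trivial module, (3) shows that each step upwards from $y$ gains a vertex of the path until all four are included. So $y$ has depth at most $d+2$.

Suppose that all four owners have depth at least $d+4$. Then the four vertices lie in big nodes of depth $d+4$ with distinct parents. By (3), the corresponding sets $X_z$ form a $P_4$ of pure pairs, so $G$ is $c$-rich. Therefore some vertex of the path has an owner of depth between $d$ and $d+3$.

*Holes and antiholes.* Let $C$ be a monochromatic odd hole or antihole. Any four cyclically consecutive vertices induce a $P_4$. The depth $d$ of their meet satisfies $d\le m\le d+3$ for some $m$ with the given residue. Consecutive quadruples overlap in three vertices, so their values of $d$ differ by at most $2$. Their values of $m$ differ by at most $5$, and hence are equal.

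It follows that $C\subseteq X_{x_0}$ for one node $x_0$ of depth $\max(m-3,0)$. It also follows that the meet of two consecutive vertices has depth at most $m+2$.

Any two vertices $u,u'$ of $C$ are distinguished by a vertex $v$ that is consecutive to one of them. By (3), $v$ lies in $X_p$, where $p$ is the parent of their meet, if that parent exists. So the meet of $u$ and $u'$ has depth at most $m+3$.

Each vertex $v$ of $C$ is in $W$ or has an owner of depth at least $m+6$. In the second case, $v\in X_y$ for a node $y$ of depth $m+5$ with a big child, and the parent of $y$ contains no other vertex of $C$. By (3), we may replace $v$ by $u_y$. We obtain an odd hole or antihole in the union of $U$ and one color class of $W$, a contradiction. ∎

**Theorem 6.3.** *For all $k,n$ there is $c$ such that every graph of rankwidth at most $k$ can be partitioned into $c$ perfect graphs or has a pentagon tree of depth $n$ as a vertex-minor.*

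*Proof.* Let $c_0=1$, and let $c_{i+1}$ be the bound of Lemma 6.2 for $k$ and $c_i$. We first show that if $\pi(G)>c_i$, then $G^+$ has a vertex-minor that is a pentagon tree of depth $i$ with root $h$. This is clear for $i=0$.

If $\pi(G)>c_{i+1}$, then $G$ is $c_i$-rich. So $G^+$ contains a graph obtained from some $Q^+$, with $Q$ rich, by attaching a graph $M_a^+$ with $\pi(M_a)>c_i$ at each terminal $a$. Use (J) to reduce $Q^+$ to a pentagon on $h$ and four terminals. Then reduce the four attached graphs, one after another, to pentagon trees of depth $i$. Each reduction changes the other five graphs only by local complementations. The result is a pentagon tree of depth $i+1$.

Now let $\pi(G)>c_{n+1}$, and take $Q$ and the graphs $M_a$ as above. Some terminal $a$ has a neighbor in $Q$. Otherwise any two terminals would have cut-rank $1$ in $Q^+$, and could not both lie in a pentagon vertex-minor. Thus $G$ contains $M_a^+$ as an induced subgraph, and $\pi(M_a)>c_n$. ∎

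From this we obtain the main result.

**Theorem 6.4.** *For a graph $H$, the following are equivalent:*

1. *$\mathscr C_H$ is linearly χ-bounded;*
2. *$\pi$ is bounded on $\mathscr C_H$;*
3. *every induced subgraph of $H$ with at least six vertices has a split;*
4. *$H$ is isomorphic to a vertex-minor of $P_4^{\bullet n}$ for some $n$.*

*Proof.* Clearly $2\Rightarrow1$, and $1\Rightarrow3$ is Proposition 3.2. Lemma 3.4 gives $3\Rightarrow4$, since the pentagon tree $(P_4^{\bullet n})^+$ is an induced subgraph of $P_4^{\bullet(n+1)}$. Lemma 3.1 gives $4\Rightarrow3$, since $P_4^{\bullet n}$ is built by attachments from $P_4$ and gems.

Assume 3 and 4. Permutation graphs are closed under substitution, so $P_4^{\bullet n}$ is a permutation graph and hence a circle graph. By (B), $H$ is a circle graph. By (C), $\mathscr C_H$ has bounded rankwidth. By Lemma 3.4, there is a depth such that no graph in $\mathscr C_H$ has a pentagon tree of that depth as a vertex-minor. Theorem 6.3 now gives 2. ∎

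**Corollary 6.5.** *For a circle graph $H$, either $\chi\le c_H\,\omega$ on $\mathscr C_H$, or $\mathscr C_H$ contains graphs with arbitrarily large $\omega$ and $\chi\ge\omega^{\log_2(5/2)}$. For $H=C_n$, the first case holds if and only if $n\le5$.*

*Proof.* Combine Theorem 6.4 with Proposition 3.2. For $n\ge6$, the cycle $C_n$ has no split. ∎

## 7. Conclusion and open problems

For one excluded vertex-minor, a linear χ-bound always comes from a partition into boundedly many perfect graphs, and the lexicographic powers of $P_4$ mark the exact limit. The constants in our proof arise from repeated use of Ramsey's theorem and are certainly far from optimal.

Theorem 6.4 shows that every vertex-minor-closed class omitting some $P_4^{\bullet n}$ is linearly χ-bounded. It does not classify the classes that are defined by several excluded vertex-minors and contain all these powers.

**Problem 7.1.** Is $\pi$ bounded on every linearly χ-bounded vertex-minor-closed class?

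Our proof relies on local complementation at arbitrary vertices, already in Lemma 4.3. Pivots alone allow fewer operations, so the following question needs other arguments.

**Problem 7.2.** For which graphs $H$ are the graphs with no pivot-minor $H$ linearly χ-bounded?

## References

1. M. Bonamy, Mi. Pilipczuk. Graphs of bounded cliquewidth are polynomially χ-bounded. *Advances in Combinatorics* 2020:8.
2. A. Bouchet. Transforming trees by successive local complementations. *J. Graph Theory* 12 (1988).
3. A. Bouchet. Circle graph obstructions. *J. Combin. Theory Ser. B* 60 (1994).
4. M. Choi, S. Oum. Excluding a forest vertex-minor. arXiv:2612.13111 (2026).
5. M. Chudnovsky, N. Robertson, P. Seymour, R. Thomas. The strong perfect graph theorem. *Ann. of Math.* 164 (2006).
6. T. Colcombet. A combinatorial theorem for trees. *ICALP* 2007.
7. B. Courcelle, J. Engelfriet. *Graph Structure and Monadic Second-Order Logic.* Cambridge University Press, 2012.
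8. W. H. Cunningham. Decomposition of directed graphs. *SIAM J. Algebraic Discrete Methods* 3 (1982).
9. J. Davies. Vertex-minor-closed classes are χ-bounded. *Combinatorica* 42 (2022).
10. G. Ding, B. Oporowski, J. Oxley, D. Vertigan. Unavoidable minors of large 3-connected binary matroids. *J. Combin. Theory Ser. B* 66 (1996).
11. Z. Dvořák, D. Král'. Classes of graphs with small rank decompositions are χ-bounded. *European J. Combin.* 33 (2012).
12. J. Geelen, O. Kwon, R. McCarty, P. Wollan. The grid theorem for vertex-minors. *J. Combin. Theory Ser. B* 158 (2023).
13. R. Kim, O. Kwon, S. Oum, V. Sivaraman. Classes of graphs with no long cycle as a vertex-minor are polynomially χ-bounded. *J. Combin. Theory Ser. B* 140 (2020).
14. A. V. Kostochka. Upper bounds on the chromatic number of graphs. *Trudy Inst. Mat.* 10 (1988).
15. O. Kwon, R. McCarty, S. Oum, P. Wollan. Obstructions for bounded shrub-depth and rank-depth. *J. Combin. Theory Ser. B* 149 (2021).
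16. L. Lovász. Normal hypergraphs and the perfect graph conjecture. *Discrete Math.* 2 (1972).
17. J. Nešetřil, P. Ossona de Mendez, Mi. Pilipczuk, R. Rabinovich, S. Siebertz. Rankwidth meets stability. *SODA* 2021.
18. J. Nešetřil, P. Ossona de Mendez, R. Rabinovich, S. Siebertz. Classes of graphs with low complexity: the case of classes with bounded linear rankwidth. *European J. Combin.* 91 (2021).
19. S. Oum. Rank-width and vertex-minors. *J. Combin. Theory Ser. B* 95 (2005).
20. S. Oum, P. Seymour. Approximating clique-width and branch-width. *J. Combin. Theory Ser. B* 96 (2006).
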